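\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Int}{\textnormal{Int}}

\title{A Short Proof of Local Girth Choosability of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen proved that planar graphs are 5-choosable, and 3-choosable if their girth is at least five. Postle and Smith-Roberge found a common generalization: a planar graph can be coloured from any lists of size at least three, provided that vertices on 4-cycles have at least four colours and vertices on triangles have at least five. We give a short, self-contained proof of their theorem. The induction precolours at most three vertices and has no exceptional configurations.
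\end{abstract}

\section{Introduction}

\subsection{Context and Main Result}

All graphs in this paper are finite and simple. To \emph{colour} a graph is to give each vertex a colour so that adjacent vertices get different colours. Four colours suffice for planar graphs \cite{AH,AHK}, and three suffice for triangle-free planar graphs \cite{Gr}.

In list colouring, which goes back to Vizing \cite{Vi} and to Erd\H{o}s, Rubin, and Taylor \cite{ERT}, each vertex $v$ comes with its own set $L(v)$ of colours. An \emph{$L$-colouring} is a colouring in which every vertex $v$ gets a colour from $L(v)$. A graph is \emph{$k$-choosable} if it has an $L$-colouring whenever all lists have size at least $k$. Examples of Voigt \cite{Vo93,Vo95} show that both bounds above fail for list colouring. On the positive side, there are two theorems of Thomassen.

\begin{thm}[Thomassen \cite{Th94,Th95,Th03}]\label{thomassen}
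Planar graphs are 5-choosable, and planar graphs of girth at least five are 3-choosable.
\end{thm}

Postle and Smith-Roberge showed that the extra colours are needed only at the vertices that lie on short cycles.

\begin{definition}
The \emph{girth} $g(v)$ of a vertex $v$ is the length of a shortest cycle through $v$, or $\infty$ if there is none. A graph is \emph{local girth choosable} if it has an $L$-colouring whenever $|L(v)|\geq \max\{3,\,8-g(v)\}$ for every vertex $v$.
\end{definition}

\begin{thm}[Postle and Smith-Roberge \cite{PS}]\label{main}
All planar graphs are local girth choosable.
\end{thm}

Our purpose is to give a short proof of Theorem \ref{main}. We use no earlier colouring theorem, so Theorem \ref{thomassen} is reproved along the way.

The proof in \cite{PS} extends a colouring of a boundary path with up to four vertices. Its inductive statement has three types of exceptions, two of which are infinite families built from generalized wheels, and it relies on Thomassen's analysis of these wheels \cite{Th07}. Davies and Smith-Roberge \cite{DS} later gave a shorter proof, which also applies to correspondence colouring and weak degeneracy. They too precolour up to four vertices; they track two independent sets of vertices with reduced lists, and have three exceptional configurations. In both proofs, the exceptions must be ruled out whenever induction is applied. The proof below has no exceptions. It concerns list colouring only, and we do not claim the stronger conclusions of \cite{DS}.

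\subsection{Preliminaries and Technical Result}

For a plane graph $G$, let $\partial G$ be the subgraph formed by the vertices and edges incident with the outer face. For a cycle $D$, let $\Int(D)$ be the set of vertices drawn strictly inside $D$. We borrow the next two terms from \cite{PS}, but give them narrower meanings.

\begin{definition}
A path is \emph{acceptable} if it has one or two vertices, or if it has three vertices and at least one of them has girth at least four.
\end{definition}

Note that an acceptable path is induced. In particular, it never contains all the vertices of a cycle.

\begin{definition}
A \emph{canvas} is a triple $(G,L,S)$, where $G$ is a plane graph, $L$ assigns lists to its vertices, and the following hold.
\begin{itemize}
\item[(C1)] $S$ is an acceptable path of $G$ contained in $\partial G$. Its vertices have lists of size one, and $S$ is $L$-colourable.
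\item[(C2)] Every vertex outside $S$ has at least two colours in its list. Those with exactly two have girth at least five and are pairwise non-adjacent.
\item[(C3)] Every vertex $v$ outside $\partial G$ has $|L(v)|\geq\max\{3,\,8-g(v)\}$.
\end{itemize}
\end{definition}

\begin{thm}\label{tech}
If $(G,L,S)$ is a canvas, then $G$ has an $L$-colouring.
\end{thm}

Theorem \ref{main} follows by taking $S$ to be one vertex of $\partial G$ and discarding all but one of its colours.

Theorem \ref{tech} is a special case of \cite[Theorem 1.13]{PS}. The new point is that this special case can be proved by induction on its own. The tool that makes this possible is Lemma \ref{key}, which carries the familiar argument against short separating cycles over to cycles of any length. We apply it to cycles that run along the outer face, where \cite{PS} needs longer precoloured paths and generalized wheels.

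The reductions themselves come from earlier work. The independent set of vertices with two colours, and the idea of deleting a pentagon at the boundary, are Thomassen's \cite{Th03}. The deletable path, the identification in Lemma \ref{nofan}, and the three sets deleted at the end of the proof are adapted from \cite{PS}; a similar identification was used by Hu and Zhu \cite{HZ}. For graphs of girth five, it is standard to precolour only three vertices and let a list of size two stand in for a further precoloured vertex; see for instance \cite{DH}.

\subsection{Outline of Paper}

Suppose that Theorem \ref{tech} is false. From now on, $(G,L,S)$ is a counterexample with as few vertices as possible, and $A$ is the set of vertices whose lists have size two. Section \ref{structure} studies the separating cycles and paths of $G$, and selects a path $P$ on its boundary. Section \ref{final} shows that $P$, or a slight variant of it, can be coloured and deleted so as to leave a canvas.

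\section{A Description of the Minimum Counterexample}\label{structure}

\subsection{Groundwork Lemmas}

Passing to a subgraph does not lower the girth of any vertex, and keeps boundary vertices and edges on the boundary. Minimality therefore gives the following.

\begin{obs}\label{sub}
Let $H$ be a subgraph of $G$ with fewer vertices than $G$, and let $T\subseteq\partial H$ be an acceptable path containing $V(S)\cap V(H)$. Then every $L$-colouring of $T$ extends to $H$.
\end{obs}

In particular, $G-v$ is $L$-colourable for each $v\notin V(S)$, and so $\deg(v)\geq |L(v)|\geq 2$. Such a vertex $v$ exists because $S$ is induced and $L$-colourable. Thus $G$ has at least three vertices.

\begin{lemma}\label{chordless}
$G$ is 2-connected, and its outer cycle has no chord.
\end{lemma}

\begin{proof}
If $G$ is disconnected, then Observation \ref{sub} colours each component. So $G$ is connected. Suppose the lemma fails. Let $Q$ be a cut vertex if there is one, and a chord of the outer cycle otherwise. Then $Q$ splits $G$ into connected subgraphs $G_1$ and $G_2$, each with fewer vertices than $G$, such that $G_1\cup G_2=G$ and $G_1\cap G_2=Q$.

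Suppose one of them, say $G_1$, contains $S$. We have $Q\subseteq\partial G_2$: this is clear for a chord, and for a cut vertex it holds because $G_1$ contains a path from $\partial G$ to $Q$. By Observation \ref{sub}, we can colour $G_1$ and then extend the colouring of $Q$ to $G_2$, a contradiction.

Hence $S=s_1s_2s_3$, where $s_2\in V(Q)$, and we may assume $s_1\notin V(G_2)$ and $s_3\notin V(G_1)$. By symmetry, we may also assume that $s_2$ or $s_3$ has girth at least four. Then the path $Q+s_2s_3$ is acceptable. Applying Observation \ref{sub} first to $G_1$ with $T=s_1s_2$, and then to $G_2$ with $T=Q+s_2s_3$, again colours $G$.
\end{proof}

Let $C$ be the outer cycle of $G$. As the outer face lies outside every cycle, we have the following.

\begin{obs}\label{inside}
If a cycle $D$ contains both edges of $C$ at a vertex $x$, then all other edges and all inner faces incident with $x$ lie inside $D$.
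\end{obs}

\subsection{Separating Cycle Lemmas}

We first name the configurations that can prevent us from colouring and deleting a path.

\begin{definition}
Let $R$ be a path in $G$. An \emph{arch over $R$} is a path $Q$ such that
\begin{itemize}
\item the ends of $Q$ are non-consecutive vertices of $R$,
\item the internal vertices of $Q$ lie in $\Int(C)\setminus V(R)$, and
\item either $Q$ has length two, or $Q$ has length three and both its internal vertices have girth at least five.
\end{itemize}
\end{definition}

\begin{lemma}\label{loss}
Let $R$ be a path in $G$, let $U\subseteq\Int(C)\setminus V(R)$, and suppose no arch over $R$ has all its internal vertices in $U$. Colour $R$ in any way, and remove from the list of each $u\in U$ the colours of its neighbours in $R$. Then every vertex of $U$ keeps at least two colours. Those that keep exactly two have girth at least five, have a neighbour in $R$, and are pairwise non-adjacent.
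\end{lemma}

\begin{proof}
Any two neighbours in $R$ of a vertex $u\in U$ are consecutive on $R$. So $u$ loses at most two colours, and at most one if $g(u)\geq4$. By (C3), $u$ keeps at least three colours unless $g(u)\geq 5$ and $u$ has a neighbour in $R$, in which case it keeps at least two. Suppose two vertices $u,u'$ of the latter kind are adjacent, and let $y,y'$ be their neighbours in $R$. Since $g(u)\geq5$, the vertices $y$ and $y'$ are distinct and non-adjacent. Then $yuu'y'$ is an arch, a contradiction.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{key}
Let $D$ be a cycle of $G$ with $\Int(D)\neq\emptyset$, and let $T$ be an acceptable subpath of $D$. Then some arch over $D-V(T)$ has all its internal vertices in $\Int(D)$.
\end{lemma}

\begin{proof}
Suppose not, and let $R=D-V(T)$. By Observation \ref{sub}, $G-\Int(D)$ has an $L$-colouring $\phi$. Let $H=G[\Int(D)\cup V(T)]$. Define $L'$ by giving each $v\in V(T)$ the list $\{\phi(v)\}$, and removing from the list of each vertex of $\Int(D)$ the colours of its neighbours in $R$.

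The path $T$ lies in $\partial H$, and so does every vertex of $H$ with a neighbour in $R$. Hence $(H,L',T)$ satisfies (C1) and (C3). It satisfies (C2) by Lemma \ref{loss}. By minimality $H$ has an $L'$-colouring, which together with $\phi$ colours $G$, a contradiction.
\end{proof}

\begin{cor}\label{short}
Let $D$ be a cycle of length $\ell\leq6$ with $\Int(D)\neq\emptyset$. Then $\ell\geq5$, and every vertex of $D$ has girth at most $\ell-2$.
\end{cor}

\begin{proof}
There is no arch over a path with at most two vertices. So by Lemma \ref{key}, every acceptable subpath of $D$ misses at least three vertices of $D$. This shows that $\ell\geq5$, and settles the case $\ell=5$.

Now let $D=c_1c_2\dots c_6c_1$, and suppose $g(c_1)\geq5$. The three subpaths of $D$ that have three vertices and contain $c_1$ are acceptable. Hence for each $i\in\{3,4,5\}$, Lemma \ref{key} gives an arch $Q_i$ from $c_{i-1}$ to $c_{i+1}$ drawn inside $D$.

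By planarity, $Q_3$ and $Q_4$ share an internal vertex $w$. It is adjacent to one of $c_2,c_4$ and to one of $c_3,c_5$. If $g(w)\geq5$, then these neighbours can only be $c_2$ and $c_5$, and $Q_3=c_2wtc_4$ for some $t$; but then $wtc_4c_5w$ is a 4-cycle. So $g(w)\leq4$, and therefore $Q_3=c_2wc_4$ and $Q_4=c_3wc_5$. By symmetry, $Q_5=c_4wc_6$. Now $c_1c_2wc_6c_1$ is a 4-cycle through $c_1$, a contradiction.
\end{proof}

\subsection{A Separating Path Lemma}

\begin{lemma}\label{seppath}
Let $Q$ be a path of length two or three whose ends lie on $C$ and are not internal vertices of $S$. Suppose the internal vertices of $Q$ lie in $\Int(C)$ and have girth at least five. Then $Q$ has length three, and neither of its ends is in $A$.
\end{lemma}

\begin{proof}
The girth assumption implies that $Q$ is induced. So $Q$ splits $G$ into subgraphs $G_1$ and $G_2$, each with fewer vertices than $G$, such that $G_1\cup G_2=G$ and $G_1\cap G_2=Q\subseteq\partial G_2$. We may assume $S\subseteq G_1$, and so $G_1$ has an $L$-colouring $\phi$.

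If $Q$ has length two, then it is acceptable and $\phi$ extends to $G_2$ by Observation \ref{sub}, a contradiction. Suppose $Q=quvq'$ with $q'\in A$. In $G_2$, precolour the acceptable path $quv$ according to $\phi$, and replace the list of $q'$ by $\{\phi(v),\phi(q')\}$. All vertices with two colours belong to $A$, so we obtain a smaller canvas. Any colouring of it gives $q'$ the colour $\phi(q')$, and so agrees with $\phi$ on $Q$. This again colours $G$.
\end{proof}

\subsection{The Deletable Path}

Write $S=s_1\dots s_k$, and direct $C$ so that $s_1,\dots,s_k$ are consecutive in this order. Let $x_0$ be the successor of $s_k$ if that successor is in $A$, and let $x_0=s_k$ otherwise. Let $x_1,x_2,\dots$ be the vertices that follow $x_0$ on $C$. Since $A$ is independent, $x_1\notin A$. Also $x_1\notin V(S)$, for otherwise either $S$ would contain all vertices of $C$, or $x_0\in A$ would lie on a cycle of length at most four.

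We normalize the lists in three steps. Each step keeps $(G,L,S)$ a canvas with the same set $A$, and creates no new colouring of $G$.
\begin{itemize}
\item Discard colours until every vertex of $C$ outside $V(S)\cup A$ has exactly three.
\item If $x_0\in A$ and $L(x_0)$ lacks the colour of $s_k$, substitute that colour for one of the two in $L(x_0)$. Whether or not $x_0\in A$, the colouring of $S$ now forces the colour of $x_0$. Call this colour $\alpha$.
\item If $\alpha\notin L(x_1)$, substitute $\alpha$ for one of the colours in $L(x_1)$.
\end{itemize}
Put $M(x_1)=L(x_1)\setminus\{\alpha\}$, and $M(x_i)=L(x_i)$ for $i\geq2$.

\begin{definition}
Let $j\geq1$ be the least index with $M(x_j)\not\subseteq L(x_{j+1})$. The \emph{deletable path} is $P=x_1\dots x_j$.
\end{definition}

Since $|L(s_1)|=1$, the index $j$ is reached no later than when $x_{j+1}=s_1$. So $P$ avoids $S$ and $x_0$, and $P$ is induced by Lemma \ref{chordless}. We have
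\[
M(x_1)\subseteq M(x_2)\subseteq\dots\subseteq M(x_j)
\qquad\text{and}\qquad V(P)\cap A\subseteq\{x_2\}.
\]
The second statement holds because $x_i\in A$ with $3\leq i\leq j$ would force $x_{i-1}\in A$.

\begin{lemma}\label{nofan}
No vertex of $\Int(C)$ is adjacent to three consecutive vertices of $P$.
\end{lemma}

\begin{proof}
Suppose $w\in\Int(C)$ is adjacent to $x_{i-1},x_i,x_{i+1}\in V(P)$. By Corollary \ref{short}, no vertex lies inside the 4-cycle $wx_{i-1}x_ix_{i+1}w$. So $N(x_i)=\{x_{i-1},w,x_{i+1}\}$ by Observation \ref{inside}. Form a plane graph $G'$ by deleting the edge $x_iw$, contracting $x_{i-1}x_ix_{i+1}$ to a vertex $z$, and removing duplicate edges. The path $S$, the vertex $z$, and the remaining vertices of $C$ all lie in $\partial G'$. Set $L(z)=L(x_{i-1})$. This list has size three, as $x_{i-1}$ lies on a triangle.

To see that $(G',L,S)$ is a canvas, it suffices to show that if $v\neq z$ lies on a cycle of length $m\leq4$ in $G'$, then $g(v)\leq m$ in $G$. This is clear if the cycle comes from a cycle of $G-x_i$. Otherwise $v$ is an internal vertex of a path $Z$ of length $m$ from $x_{i-1}$ to $x_{i+1}$ in $G-x_i$.
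\begin{itemize}
\item If $w\notin V(Z)$, then $Z$ and $x_i$ form a cycle of length $m+2$, which has $w$ inside it by Observation \ref{inside}. So $g(v)\leq m$ by Corollary \ref{short}.
\item If $w\in V(Z)$, then either $v=w$ and $g(v)=3$, or $v$ lies on $Z$ strictly between $w$ and an end of $Z$. The edge from $w$ to that end then closes a cycle of length at most $m$ through $v$.
\end{itemize}

By minimality, $G'$ has an $L$-colouring. The colour of $z$ lies in $M(x_{i-1})$; when $i=2$, this is because $z$ is adjacent to $x_0$. Since $M(x_{i-1})\subseteq L(x_{i+1})$, we can give this colour to both of the non-adjacent vertices $x_{i-1}$ and $x_{i+1}$. Only two colours then appear on $N(x_i)$, so the colouring extends to $G$, a contradiction.
\end{proof}

\section{A Proof of the Main Theorem}\label{final}

We use Lemma \ref{key} to determine the arches over $P$, and then to study the path obtained by rerouting $P$ along an arch.

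\begin{lemma}\label{arches}
If $Q$ is an arch over $P$, then $x_2\in A$ and $Q$ is a path of length three from $x_1$ to $x_3$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $Q$ with ends $x_a$ and $x_b$, where $a<b$ and $b-a$ is as small as possible. Let $D$ be the cycle formed by $Q$ and $x_a\dots x_b$. The path $T=Q-x_b$ is acceptable. An arch over $D-V(T)=x_{a+1}\dots x_b$ would avoid $x_1$, and so would be a counterexample with closer ends. Hence $\Int(D)=\emptyset$ by Lemma \ref{key}.

Some $x_i$ with $a<i<b$ is not in $A$. Indeed, otherwise $(a,b)=(1,3)$ and $x_2\in A$; then $g(x_2)\geq5$ forces $Q$ to have length three, and $Q$ is not a counterexample. Now $\deg(x_i)\geq|L(x_i)|=3$. By Observation \ref{inside} and Lemma \ref{chordless}, $x_i$ is adjacent to an internal vertex $u$ of $Q$.

If $Q$ has length two, then $b-a\geq3$ by Lemma \ref{nofan}. If $Q$ has length three, then $g(u)\geq5$, so the end of $Q$ next to $u$ is not adjacent to $x_i$. In both cases, one of $x_aux_i$ and $x_iux_b$ is an arch over $P$. It has length two, and so is a counterexample with closer ends, a contradiction.
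\end{proof}

\begin{lemma}\label{reroute}
Suppose $x_1u_1u_2x_3$ is an arch over $P$, and let $P^*=x_1u_1u_2x_3\dots x_j$. Then $\deg(x_2)=2$. Moreover, if there is an arch over $P^*$, then $j\geq4$ and $g(x_3)\geq5$.
\end{lemma}

\begin{proof}
Since $g(u_1)\geq5$, the 5-cycle $x_1x_2x_3u_2u_1x_1$ has no chord, and by Corollary \ref{short} no vertex lies inside it. So it bounds an inner face $F$. By Observation \ref{inside}, $\deg(x_2)=2$ and $F$ is the only inner face incident with $x_2$. By Lemma \ref{arches} the same reasoning applies to every arch over $P$, so $x_1u_1u_2x_3$ is the only one.

Let $Q$ be an arch over $P^*$. If both its ends were on $P$, it would be a second arch over $P$. So one end of $Q$ is $u_t$ for some $t\in\{1,2\}$, and the other is on $P-x_2$. Extend $Q$ by the edge $u_1x_1$ if $t=1$, and by $u_2x_3$ if $t=2$. This gives a path $Q^+$ between two distinct vertices of $P-x_2$. Let $D$ be the cycle in $P\cup Q^+$. The internal vertices of $Q^+$ form a path $T$ with at most three vertices, one of which is $u_t$. Thus $T$ is acceptable. Since $D-V(T)\subseteq P$ and the only arch over $P$ passes through $u_t\in V(D)$, Lemma \ref{key} gives $\Int(D)=\emptyset$.

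If $x_1$ were an end of $Q^+$, then $D$ would contain $x_1x_2x_3$. By Observation \ref{inside}, $F$ would lie inside $D$, and so $u_{3-t}\in\Int(D)$, which is impossible. Hence $t=2$, and $Q^+$ joins $x_3$ to some $x_b$ with $4\leq b\leq j$.

The edges from $x_3$ to $x_4$, $x_2$, and $u_2$ form three angles at $x_3$. These lie in the outer face, in $F$, and inside $D$. As $\Int(D)=\emptyset$ and $C$ has no chord, any further neighbour of $x_3$ is an internal vertex of $Q$. Such a neighbour would put $u_2$ on a cycle of length at most four. Therefore $N(x_3)=\{x_2,u_2,x_4\}$. Every cycle through $x_3$ thus contains $x_2$ or $u_2$, and both have girth at least five. So $g(x_3)\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
With the notation of Lemma \ref{reroute}, choose a path $R$ and a set $Y$ as follows.
\begin{itemize}
\item[(a)] If there is no arch over $P$, let $R=P$ and $Y=V(P)$.
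\item[(b)] If there is an arch over $P$ but none over $P^*$, let $R=P^*$ and $Y=V(P)\cup\{u_1,u_2\}$.
\item[(c)] Otherwise, let $R=x_1x_2$ and $Y=\{x_1,x_2\}$. Here $j\geq4$ and $g(x_3)\geq5$.
\end{itemize}
In each case there is no arch over $R$. Moreover, every edge between $Y$ and $U=\Int(C)\setminus Y$ has an end in $R$; in case (b), this is because $\deg(x_2)=2$.

\medskip\noindent\textbf{Colouring $Y$.}
Give $x_j$ a colour in $M(x_j)\setminus L(x_{j+1})$. Then for $i=j-1,\dots,1$, give $x_i$ a colour in $M(x_i)$ different from that of $x_{i+1}$. In case (c), keep only the colours of $x_1$ and $x_2$.

In case (b) we must also colour $u_1$ and $u_2$. By Lemma \ref{seppath}, any edge from $\{u_1,u_2\}$ to $C$ other than $u_1x_1$ and $u_2x_3$ ends at the internal vertex of $S$. There is at most one such edge, since $u_1$ lies on no triangle. Regard $S$ as coloured, and colour $u_1$ and $u_2$ greedily, starting with the one that has a neighbour in $S$ if there is one. Each has at most two coloured neighbours when its turn comes, so this succeeds.

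Let $\psi$ be the resulting colouring of $Y$, and let $G'=G-Y$. Define $L'$ by leaving the lists on $V(S)\cup\{x_0\}$ unchanged, and removing from the list of every other vertex of $G'$ the colours of its neighbours in $Y$. As $C$ has no chord, the only edges between $Y$ and $V(C)\setminus Y$ are
\begin{itemize}
\item the edge $x_1x_0$, where $\psi(x_1)\neq\alpha$;
\item in cases (a) and (b), the edge $x_jx_{j+1}$, where $\psi(x_j)\notin L(x_{j+1})$;
\item in case (b), possibly one edge from $\{u_1,u_2\}$ to $S$, whose ends have different colours; and
\item in case (c), the edge $x_2x_3$.
\end{itemize}
Hence any $L'$-colouring of $G'$ combines with $\psi$ to give an $L$-colouring of $G$. By minimality, it remains to show that $(G',L',S)$ is a canvas.

\medskip\noindent\textbf{The remaining graph is a canvas.}
Condition (C1) is inherited from $G$. Since $G[Y]$ is connected and meets $C$, every vertex of $G'$ with a neighbour in $Y$ lies in $\partial G'$. This gives (C3).

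We check (C2) first on $V(C)\setminus Y$. The only list here that can change is that of $x_3$ in case (c). That vertex keeps at least two colours and has girth at least five. Its only neighbour in $V(C)\setminus Y$ is $x_4$, which lies on $P$ and so has three colours. Thus (C2) holds on $V(C)\setminus Y$. It holds on $U$ by Lemma \ref{loss}.

Finally, suppose that $v\in U$ and $q\in V(C)\setminus Y$ are adjacent and $|L'(v)|=|L'(q)|=2$. By Lemma \ref{loss}, $g(v)\geq5$ and $v$ has a neighbour $y$ in $R$. If $y\in V(C)$, then the path $yvq$ contradicts Lemma \ref{seppath}. Otherwise we are in case (b), so $q\in A$ and $y\in\{u_1,u_2\}$. Then $x_1u_1vq$ or $x_3u_2vq$ contradicts Lemma \ref{seppath}.

So $(G',L',S)$ is a canvas, and $G$ has an $L$-colouring. This contradiction proves Theorem \ref{tech}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} K.~Appel and W.~Haken, Every planar map is four colorable. Part I: Discharging, \emph{Illinois J. Math.} 21 (1977), 429--490.

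\bibitem{AHK} K.~Appel, W.~Haken, and J.~Koch, Every planar map is four colorable. Part II: Reducibility, \emph{Illinois J. Math.} 21 (1977), 491--567.

\bibitem{DS} E.~Davies and E.~Smith-Roberge, Local weak degeneracy of planar graphs, arXiv:2504.21821.

\bibitem{DH} Z.~Dvo\v{r}\'ak and X.~Hu, $(3a:a)$-list-colorability of embedded graphs of girth at least five, arXiv:1805.11507.

\bibitem{ERT} P.~Erd\H{o}s, A.~L.~Rubin, and H.~Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{Gr} H.~Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959), 109--120.

\bibitem{HZ} J.~Hu and X.~Zhu, List colouring triangle free planar graphs, arXiv:1910.12480.

\bibitem{PS} L.~Postle and E.~Smith-Roberge, Local girth choosability of planar graphs, \emph{Advances in Combinatorics} 2022:8, arXiv:2108.03315.

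\bibitem{Th94} C.~Thomassen, Every planar graph is 5-choosable, \emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{Th95} C.~Thomassen, 3-list-coloring planar graphs of girth 5, \emph{J. Combin. Theory Ser. B} 64 (1995), 101--107.

\bibitem{Th03} C.~Thomassen, A short list color proof of Gr\"otzsch's theorem, \emph{J. Combin. Theory Ser. B} 88 (2003), 189--192.

\bibitem{Th07} C.~Thomassen, Exponentially many 5-list-colorings of planar graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 571--583.

\bibitem{Vi} V.~G.~Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), \emph{Diskret. Analiz} 29 (1976), 3--10.

\bibitem{Vo93} M.~Voigt, List colourings of planar graphs, \emph{Discrete Math.} 120 (1993), 215--219.

\bibitem{Vo95} M.~Voigt, A not 3-choosable planar graph without 3-cycles, \emph{Discrete Math.} 146 (1995), 325--328.

\end{thebibliography}

\end{document}
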